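\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Kn}{\operatorname{Kn}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\pO}{{\partial\Omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Diffusive and non-diffusive limits]{Diffusive and Non-Diffusive Limits for a Radiative Heat Transfer System with Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

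\begin{abstract}
We consider steady radiative transfer coupled with heat conduction in a smooth bounded domain. The absorption and scattering coefficients depend on the frequency in an arbitrary way, and the boundary data are large and out of equilibrium. The only quantitative hypothesis on the medium is that conduction is not negligible. We identify a number $\Kn$, a spectral average of the thermalization length, that governs the diffusion approximation. The $L^1$ error of the Rosseland equation with Milne boundary values is at most $C_\gamma\Kn^\gamma$ for every $\gamma<1$, and it is at least $c\Kn$ for one explicit choice of data. Hence the diffusive limit holds if and only if a condition of Lindeberg type holds. When the condition fails, we determine all possible limits. They solve well-posed nonlinear nonlocal boundary value problems, parametrized by a finite measure and a boundary temperature, which include non-equilibrium diffusion and nonlinear fractional diffusion. Both results rest on a boundary layer estimate that is valid on all scales, uniformly in the spectrum, without any spectral assumption.
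\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Problem statement}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, not necessarily convex. We are concerned with the frequency-dependent system
\begin{equation}\label{phys}
\begin{cases}
\beta\cdot\nabla I_\nu+s_\nu(I_\nu-\bar I_\nu)=a_\nu\big(B_\nu(T)-I_\nu\big),\\
-k\Delta T=4\pi\displaystyle\int a_\nu\big(\bar I_\nu-B_\nu(T)\big)\dd\nu,
\end{cases}
\end{equation}
for the intensities $I_\nu(x,\beta)$, $\beta\in\mathbb S^2$, and the temperature $T(x)$. A bar denotes the average over $\mathbb S^2$. The constant $k>0$ is the conductivity, and $a_\nu>0$, $s_\nu\ge0$ are the absorption and scattering coefficients. Frequencies with $a_\nu=0$ decouple and are left out. Let $n$ be the inner unit normal and $\gamma_-=\{(y,\beta)\in\pO\times\mathbb S^2:\beta\cdot n(y)>0\}$. The boundary conditions are
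\begin{equation}\label{bc}
I_\nu|_{\gamma_-}=I_{b,\nu},\qquad T|_{\pO}=T_b .
\end{equation}

Fix $0\le T_-<T_+$. All temperatures take values in $[T_-,T_+]$. We write
\[
B_\nu(T)-B_\nu(T_-)=M(\nu)b_\nu(T),\qquad I_{b,\nu}-B_\nu(T_-)=M(\nu)g_\nu
\]
with a weight $M$, and we make two standing assumptions.
\begin{itemize}
\item[(H1)] The variable $\nu$ ranges over a compact metric space $\mathcal N$, and $\nu\mapsto b_\nu$ is continuous into $C^\infty([T_-,T_+])$. Each $b_\nu$ is convex, with $b_\nu(T_-)=0$ and $0\le b_\nu'\le1$.
\item[(H2)] The function $g$ is continuous on $\mathcal N\times\pO\times\mathbb S^2$, with $0\le g_\nu\le b_\nu(T_+)$. Moreover $\operatorname{Lip}T_b\le C_{\rm data}$ and $\operatorname{Lip}g_\nu\le C_{\rm data}\,b_\nu'(T_+)$.
\end{itemize}
The grey law $T^4$ satisfies (H1), with $\mathcal N$ a point. So does Planck's law $B_\nu=\nu^3/(e^{\nu/T}-1)$ if $T_->0$: take $\mathcal N=[0,\infty]$ and $M=M_0\nu^2e^{-\nu/T_1}$ with $T_1>T_+$ and $M_0$ large. Assumption (H2) holds if $g_\nu=b_\nu(\vartheta)$ with a Lipschitz brightness temperature $\vartheta(y,\beta)$.

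Each frequency has a mean free path and a thermalization length,
\[
\ell_\nu=\frac1{a_\nu+s_\nu},\qquad \Lambda_\nu=\frac1{\sqrt{a_\nu(a_\nu+s_\nu)}}\ge\ell_\nu .
\]
We introduce the compact space
\[
X=\{p=(\nu,\ell,\Lambda)\in\mathcal N\times[0,\infty]^2:\ \ell\le\Lambda\}
\]
and its dense subset $X^\circ=\{0<\ell\le\Lambda<\infty\}$. The coefficients of \eqref{phys} are encoded in one measure on $X^\circ$:
\begin{equation}\label{medium}
\m=\text{the image of }\ \frac{4\pi}{k}\min\{a_\nu,\ell_\nu\}M(\nu)\dd\nu\ \text{ under }\nu\mapsto(\nu,\ell_\nu,\Lambda_\nu).
\end{equation}
For $p\in X^\circ$, let $I_p[u,g]$ be the bounded solution of
\begin{equation}\label{tr}
\ell\beta\cdot\nabla I+I-\bar I=\frac{\ell^2}{\Lambda^2}(u-\bar I),\qquad I|_{\gamma_-}=g,
\end{equation}
and put
\begin{equation}\label{Ap}
J_p=\bar I_p,\qquad A_p[u,g]=\lambda\,(u-J_p[u,g]),\qquad \lambda=\max\{1,\Lambda^{-2}\}.
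\end{equation}
Since $a_\nu=\lambda\min\{a_\nu,\ell_\nu\}$, problem \eqref{phys}--\eqref{bc} is equivalent to
\begin{equation}\label{main}
-\Delta T+\int A_p[b_\nu(T),g_\nu]\dd\m(p)=0\ \text{ in }\Omega,\qquad T|_{\pO}=T_b .
\end{equation}

Fix $m_*>0$. By a \emph{medium} we mean any Borel measure $\m$ on $X^\circ$ with
\begin{equation}\label{mass}
\m(X^\circ)\le m_*,\qquad \int\Lambda^{-2}\dd\m<\infty .
\end{equation}
The first condition says that radiation does not carry overwhelmingly more heat than conduction. The second says that the Planck mean opacity is finite, and no estimate depends on its value. For each medium, \eqref{main} has a unique solution (Lemma~\ref{energy} and Proposition~\ref{uniq}).

We ask for which media $T$ is close to the solution of a diffusion equation, and what happens for the others.

\subsection{Related works}
The Rosseland approximation and its boundary layers were derived formally by Larsen, Pomraning and Badham \cite{LPB}. The first proofs are due to Bardos, Golse and Perthame \cite{BGP}, who used accretivity (see also Mercier \cite{Mercier}), and to the same authors with Sentis \cite{BGPS}. Frequency-dependent Milne problems without conduction were solved in \cite{Golse,Sentis,CS}. Dematt\`e and Vel\'azquez \cite{DV1} obtained the steady grey limit without conduction in convex domains, by applying the maximum principle to the integral form of the equation. In \cite{DV2} they classified formally the regimes that arise when one absorption length and one scattering length describe the whole spectrum. The role of the thermalization length is made clear there.

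For the grey system with conduction, Klar and Schmeiser \cite{KS} studied the diffusive limit and the Milne problem. Ghattassi, Huo and Masmoudi \cite{GHM1,GHM2,GHM3} proved $L^\infty$ expansions in a slab and in a disk, under a spectral assumption on the Milne profile. Our starting point is the paper of Jiang, Ju and Ouyang \cite{JJO}. They treat the grey system with $a=(1-\kappa)/\varepsilon$, $s=\kappa/\varepsilon$ and $k=\varepsilon$ in a periodic slab. Under spectral assumptions they prove an $L^\infty$ error bound $C\varepsilon(1-\kappa)^{-K}$ with a large exponent $K$. For linear one-speed transport we refer to \cite{BLP,WG,GW}.

It has been known since Holstein \cite{Hol} that weakly absorbed frequencies can make radiative transport nonlocal. Fractional limits of linear kinetic equations were proved by Mellet, Mischler and Mouhot \cite{MMM}, and in bounded domains with zero inflow by Aceves-S\'anchez and Schmeiser \cite{AS}.

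These convergence theorems give sufficient conditions, for a fixed medium rescaled by a small parameter. Here the medium is arbitrary, and its lengths may be spread over any number of scales. We know of no earlier necessary and sufficient condition for the diffusive limit of \eqref{phys}, and of no description of all its limits. The statements are modelled on the theorems of Lindeberg--Feller, Berry--Esseen and L\'evy--Khintchine \cite{Feller}.

\subsection{Limit problems}
\subsubsection{Boundary layer}
Let $\mr$ be a medium, $y\in\pO$ and $\mu=\beta\cdot n(y)$. The Milne problem on $\eta>0$ is
\begin{equation}\label{milne}
\begin{cases}
\ell\mu\,\partial_\eta\cI_p+\cI_p-\bar\cI_p=\dfrac{\ell^2}{\Lambda^2}\big(b_\nu(\Theta)-\bar\cI_p\big),& \cI_p(0,\beta)=g_\nu(y,\beta)\ \ (\mu>0),\\[2mm]
-\Theta''+\displaystyle\int\Lambda^{-2}\big(b_\nu(\Theta)-\bar\cI_p\big)\dd\mr(p)=0,&\Theta(0)=T_b(y),
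\end{cases}
\end{equation}
with $\cI_p$ bounded. The variable $\eta$ is not rescaled, because there is no single layer thickness. Define
\[
\Phi_\mr(u)=u+\frac13\int b_\nu(u)\dd\mr(p).
\]

\begin{theorem}\label{thmM}
For every $y\in\pO$, problem \eqref{milne} has a unique solution $(\Theta_y,\cI_{p,y})$. The limit $\Theta_\infty(y)=\lim_{\eta\to\infty}\Theta_y(\eta)$ exists, and
\begin{equation}\label{Kint}
\Phi_\mr(\Theta_\infty(y))=T_b(y)+\int\ov{\mu^2\cI_{p,y}}(0)\dd\mr(p).
\end{equation}
For all $\tau>0$ and $y,y'\in\pO$,
\begin{gather}
\frac1\tau\int_\tau^{2\tau}|\Theta_y-\Theta_\infty(y)|\dd\eta\le C\int\min\{1,\Lambda/\tau\}\dd\mr,\label{decay}\\
\sup_\eta|\Theta_y-\Theta_{y'}|+\sup_{p,\eta}|\bar\cI_{p,y}-\bar\cI_{p,y'}|\le C|y-y'|.\label{lip}
\end{gather}
\end{theorem}

The \emph{Rosseland approximation} associated with $\mr$ is the solution $U_\mr$ of
\begin{equation}\label{ross}
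\Delta\Phi_\mr(U_\mr)=0\ \text{ in }\Omega,\qquad U_\mr|_{\pO}=\Theta_\infty .
\end{equation}

\subsubsection{Interior equation}
We extend \eqref{Ap} to all $p\in X$ with $\Lambda>0$. If $\ell>0$, we divide \eqref{tr} by $\ell$ and read $\ell/\Lambda^2$ as $0$ when $\Lambda=\infty$. If $\ell=0$, then $J_p[u,g]$ is the solution of
\begin{equation}\label{P1}
-\tfrac13\Delta J+\Lambda^{-2}(J-u)=0,\qquad J|_{\pO}=g^H .
\end{equation}
Here $g^H(y)$ is the end state of the bounded solution of $\mu\partial_\eta f+f-\bar f=0$ with incoming datum $g(y,\cdot)$.

Let $d(x)$ be the distance to $\pO$ and $\hat x$ a nearest boundary point. Given a finite measure $\m$ on $X$ and a function $T_*$ on $\pO$, the \emph{limit problem} is to find $U\in H^1_{\rm loc}(\Omega)$, with values in $[T_-,T_+]$, such that
\begin{equation}\label{limit}
\begin{cases}
-\Delta\Big(U+\dfrac13\displaystyle\int_{\{\Lambda=0\}}b_\nu(U)\dd\m\Big)+\int_{\{\Lambda>0\}}A_p[b_\nu(U),g_\nu]\dd\m=0\quad\text{in }\mathcal D'(\Omega),\\[3mm]
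\displaystyle\lim_{t\to0}\frac1t\int_{\{d<t\}}|U(x)-T_*(\hat x)|\dd x=0 .
\end{cases}
\end{equation}
The integral over $\{\Lambda>0\}$ is taken after pairing with a test function, and it converges by Lemma~\ref{cont}. Mass on $\{\Lambda=0\}$ produces Rosseland conduction, and mass on $\{\ell=0<\Lambda\}$ produces non-equilibrium diffusion. Mass on $\{\ell>0\}$ remains kinetic. Mass accumulating near $\Lambda=0$ can produce operators of fractional order.

\subsection{Main results}
We define the \emph{spectral Knudsen number} of a medium by
\[
\Kn(\m)=\int\min\{1,\Lambda\}\,b_\nu(T_+)\dd\m .
\]
In the variables of \eqref{phys} it does not involve the weight $M$:
\[
\Kn=\frac{4\pi}k\int\min\{1,\Lambda_\nu\}\min\{a_\nu,\ell_\nu\}\big(B_\nu(T_+)-B_\nu(T_-)\big)\dd\nu .
\]
One set of data plays a special role, a cold wall with hot incoming radiation:
\begin{equation}\label{hot}
T_b\equiv T_-,\qquad g_\nu\equiv b_\nu(T_+).
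\end{equation}

\begin{theorem}[Error of the diffusion approximation]\label{thmA}
Let $\m$ and $\mr$ be media that coincide on $\{\Lambda\le1\}$, for instance $\mr=\m|_{\{\Lambda\le1\}}$. Let $T$ solve \eqref{main}. Then, for all data satisfying {\rm(H2)} and every $\gamma\in(0,1)$,
\begin{equation}\label{upper}
\|T-U_\mr\|_{L^1(\Omega)}\le C_\gamma\big(\Kn(\m)+\Kn(\mr)\big)^\gamma .
\end{equation}
For the data \eqref{hot},
\begin{equation}\label{lower}
\|T-U_\mr\|_{L^1(\Omega)}\ge c\Kn(\m).
\end{equation}
The constants $C_\gamma$ and $c>0$ are independent of the media.
\end{theorem}

\begin{theorem}[Classification of the limits]\label{thmB}
Let $(\m_i)$ be any sequence of media, and let $T_i$ solve \eqref{main} with $\m=\m_i$. There is a subsequence with the following two properties.
\begin{itemize}
\item[(a)] $\m_i$ converges weakly to a measure $\m$ on $X$.
\item[(b)] For each integer $j\ge1$, the end states $\Theta_\infty$ of the media $\m_i|_{\{\Lambda\le1/j\}}$ converge uniformly on $\pO$ to a function $T_*^j$.
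\end{itemize}
Along every such subsequence, $T_*^j$ converges uniformly to a Lipschitz function $T_*$ as $j\to\infty$. Problem \eqref{limit} with the data $(\m,T_*)$ has a unique solution $U$, and
\[
T_i\to U\quad\text{in }L^1(\Omega)\text{ and locally uniformly in }\Omega .
\]
If $\m(\{\Lambda=0\})=0$, then $T_*=T_b$. Every measure on $X$ of mass at most $m_*$ occurs as such a limit $\m$.
\end{theorem}

\begin{theorem}[Criterion for the diffusive limit]\label{thmC}
For a sequence of media $(\m_i)$, the following are equivalent.
\begin{itemize}
\item[(i)] For every $\delta>0$, $\int_{\{\Lambda>\delta\}}b_\nu(T_+)\dd\m_i\to0$. In other words, $\Kn(\m_i)\to0$.
\item[(ii)] For all data satisfying {\rm(H2)}, $\|T_i-U_{\mr_i}\|_{L^1}\to0$, where $\mr_i=\m_i|_{\{\Lambda\le1\}}$.
\item[(iii)] For the data \eqref{hot}, every $L^1$ limit point $U$ of $(T_i)$ satisfies $\Delta\Psi(U)=0$ for some continuous, strictly increasing function $\Psi$.
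\end{itemize}
\end{theorem}

Thus, when (i) fails, no other choice of conductivity or of boundary condition repairs the diffusion approximation. All three theorems depend on the following estimate.

\begin{theorem}[Boundary layer on all scales]\label{thmD}
Let $\m$ and $\mr$ be media that coincide on $\{\Lambda\le\Lambda_0\}$, where $0<\Lambda_0\le1$. Let $T$ solve \eqref{main}, and let $\Theta_y$ solve \eqref{milne}. Then, for $0<t\le1/2$,
\[
\frac1t\int_{\{d<t\}}\big|T(x)-\Theta_{\hat x}(d(x))\big|\dd x\le C_{\Lambda_0}\,t\log^2\frac1t .
\]
\end{theorem}

\begin{remark}[Examples]
(1) For the grey system of \cite{JJO}, $\m$ is a single atom at $\Lambda=\varepsilon/\sqrt{1-\kappa}$, and $\Kn$ is comparable to $\min\{\Lambda,\Lambda^{-2}\}$. If $\Lambda$ has a finite positive limit as $\varepsilon\to0$, then \eqref{limit} is a two-temperature diffusion system.

(2) Fix a spectrum with $\int(a_\nu+\ell_\nu)M\dd\nu<\infty$, and replace $(a_\nu,s_\nu,k)$ by $(a_\nu/\varepsilon,s_\nu/\varepsilon,\varepsilon k)$. Take $\mr=\max\{1,\Lambda^2\}\m$. By scaling, $\Phi_\mr$ and $\Theta_\infty$ do not depend on $\varepsilon$. By dominated convergence, $\Kn(\m)\le\Kn(\mr)\to0$. So the classical limit holds as soon as these Planck and Rosseland integrals converge, with no pointwise bound on the opacity.

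(3) Take Planck's law, $s_\nu=0$, $a_\nu=\varepsilon^{-1}\min\{|\nu-\nu_0|^\alpha,1\}$ with $\alpha>1$, and $k=\varepsilon^{1/\alpha}$. Every frequency except $\nu_0$ becomes optically thick. Nevertheless $\m$ tends to a multiple of $\min\{\ell,\ell^{-1}\}\ell^{-1-1/\alpha}\dd\ell$ on $\{\nu=\nu_0,\ \Lambda=\ell\}$. If $\Omega$ is convex and $g=0$, integration in $\ell$ turns \eqref{limit} into
\[
-\Delta U+c\,(-\Delta)^{\frac12+\frac1{2\alpha}}\big(b_{\nu_0}(U)\mathbf 1_\Omega\big)=0,\qquad U|_{\pO}=T_b .
\]
If $a_\nu$ is replaced by $\max\{a_\nu,1\}$, the Rosseland mean free path tends to zero, while $\Kn$ does not. A small Rosseland mean free path therefore does not imply the diffusive limit.
\end{remark}

\begin{remark}[Scope]
We do not treat negligible conduction ($m_*\to\infty$), or coefficients that depend on $x$ or $T$. We do not reach $\gamma=1$ in \eqref{upper}. The layer is controlled in the mean at every depth, not pointwise, so the $L^\infty$ bound of \cite{JJO} is not a special case of our estimates.
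\end{remark}

\subsection{Key points}\leavevmode

$\bullet$ {\it One barrier serves all frequencies.}
Different frequencies have different nonlinearities $b_\nu$, so no change of unknown linearizes \eqref{main}. We use Kato's inequality, which needs a test function that is a supersolution of the adjoint problem for arbitrary weights on the frequencies. In Lemma~\ref{barrier} we take a concave function of the torsion function. Its concavity at depth $z$ compensates the frequencies with $\Lambda\approx z$, and the total cost is $e^{Cm_*}$. This replaces the spectral assumption.

$\bullet$ {\it The Milne profile is not differentiated along the boundary or in $\beta$.}
A Hilbert expansion is unavailable when there are infinitely many layer thicknesses. We compare $T$ with the flat profile directly. Curvature enters only through the distribution of the depth after one free flight (Lemma~\ref{geom}). The tangential variable is frozen on Whitney cells, in the spirit of Kruzhkov's doubling of variables \cite{Kru}.

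$\bullet$ {\it The second moment gives both error bounds.}
Identity \eqref{Kint} is the classical $K$-integral \cite{Cha}, which \cite{JJO} uses for the stability of the grey Milne problem. Its three-dimensional form \eqref{moment} reduces \eqref{upper} to an estimate for the outgoing radiation. It also yields \eqref{lower}.

\subsection{Notations}
The constants $C,c>0$ depend only on $\Omega$, $T_\pm$, $m_*$, $C_{\rm data}$, the family $(b_\nu)$ and indicated parameters. They never depend on the medium or on $p$. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$. We write $r_y(x)=|x-y|$ and $\Omega_s=\{x\in\Omega:d(x)<s\}$. We fix a small $\rho_0>0$ such that $d$, extended as the signed distance, is smooth on $\{|d|\le8\rho_0\}$. Finally, $h$ solves $-\Delta h=c_0$, $h|_{\pO}=0$, where $c_0>0$ is so small that $h\le d$. Then $h\ge cd$, and $|\nabla h|\ge c$ near $\pO$.

\subsection{Organization of the paper}
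Section~\ref{s2} deals with a single frequency, and Section~\ref{s3} with the Milne problem. Theorem~\ref{thmD} is proved in Section~\ref{s4} and Theorem~\ref{thmA} in Section~\ref{s5}. Section~\ref{s6} contains the proofs of Theorems~\ref{thmB} and~\ref{thmC}.

\section{Linear problem}\label{s2}
We fix $p\in X^\circ$ and drop it from the notation. Put $\sigma=1/\ell$, $a=\ell/\Lambda^2$, $\theta=a/\sigma\in(0,1]$ and
\[
\cT f=\beta\cdot\nabla f+\sigma(f-\bar f)+a\bar f,
\]
so that $\cT I[u,g]=au$. We set
\[
Pu=J[u,0],\qquad L=\lambda(1-P),\qquad q=J[0,1]=1-P1 .
\]
Let $\tau_-(x,\beta)$ be the backward exit time. Let $\E$ denote the average over a uniform direction $\beta$ and an independent exponential length $\rho$ of mean $\ell$. Define
\[
Ku(x)=\E[u(x-\rho\beta);\ \rho<\tau_-],\qquad G[g](x)=\E[g(x-\tau_-\beta,\beta);\ \rho\ge\tau_-].
\]
The operator $K$ has a symmetric nonnegative kernel, and $K1\le1$. Integration along characteristics gives
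\begin{equation}\label{peierls}
J=KS+G[g],\qquad S=\theta u+(1-\theta)J .
\end{equation}
Hence, with $\cG=\sum_{j\ge0}(1-\theta)^jK^j$,
\begin{equation}\label{res}
P=\theta\cG K,\qquad J[0,g]=\cG G[g],\qquad\theta\cG=\theta+(1-\theta)P .
\end{equation}
In particular $P$ is symmetric and preserves positivity. The same series gives the comparison principle for $\cT$, for subsolutions that are bounded above. All this also holds in $\R^3$ and on the half-line. On the half-line we put $L=\Lambda^{-2}(1-P)$ for every $\Lambda$.

We need two consequences of Green's formula. On $\pO$ we write $\mu=\beta\cdot n$. If $\cT f=Q$, $f|_{\gamma_-}=g$, $u\ge0$ and $I^*(x,\beta)=I[u,0](x,-\beta)$, then
\begin{equation}\label{recip}
a\int_\Omega u\,\ov{|f|}\le\int_\Omega\ov{|Q|I^*}+\int_{\pO}\ov{\mu_+|g|I^*}.
\end{equation}
If $I=I[u,g]$ and $\zeta\in W^{2,1}(\Omega)\cap C^1(\ov\Omega)$ vanishes on $\pO$, testing with $\zeta+\ell\beta\cdot\nabla\zeta$ gives
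\begin{equation}\label{moment}
\Lambda^{-2}\langle u-J,\zeta\rangle=-\int_\Omega\ov{I\,(\beta\cdot\nabla)^2\zeta}-\int_{\pO}\ov{\mu^2I}\,\partial_n\zeta .
\end{equation}

\begin{lemma}[Localization]\label{loc}
{\rm(i)} Let $x\in\ov\Omega$. If $|u|$ and $|g|$ are bounded by $e^{|\cdot-x|/(4\Lambda)}$, then $|I[u,g](x,\cdot)|\le C$. In particular,
\begin{equation}\label{exp}
I[0,1]\le Ce^{-\frac d{4\Lambda}},\quad I[r_y,0]\le C(r_y+\Lambda),\quad I[0,r_y]\le C(r_y+\Lambda)e^{-\frac d{8\Lambda}}.
\end{equation}
{\rm(ii)} Let $|Z|\le C$ and $\varrho\ge0$ on $\Omega$, with $\varrho$ bounded. If $|Z|\le(1-\theta)K|Z|+\varrho$ in $\Omega_{4\rho_0}$, then $|Z|\le\cG\varrho+Ce^{-c/\Lambda}$ in $\Omega_{2\rho_0}$.
\end{lemma}
\begin{proof}
Put $e_i^\pm(x')=\exp(\pm(x'-x)_i/(2\Lambda))$ and
\[
V=\sum_{i,\pm}e_i^\pm\ge e^{|x'-x|/(4\Lambda)},\qquad f^+=\sum_{i,\pm}\frac{e_i^\pm}{1\pm\ell\beta_i/(2\Lambda)} .
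\]
Then $\frac23V\le f^+\le2V$, $\ell\beta\cdot\nabla f^++f^+=V$ and $\bar f^+\le V/(1-\theta/4)$. Hence $\cT f^+\ge\frac34aV$ and $(1-\theta)KV\le V$. Comparison with $\frac32f^+$ proves the first claim in (i). The bounds \eqref{exp} follow, since $|x'-x|\ge d(x)$ for $x'\in\pO$ and $r_y(x')\le C(r_y(x)+\Lambda)e^{|x'-x|/(8\Lambda)}$.

For (ii), centre $V$ at $x\in\Omega_{2\rho_0}$. The function $Y=|Z|-\cG\varrho-Ce^{-\rho_0/(2\Lambda)}V$ is nonpositive outside $\Omega_{4\rho_0}$, and $Y\le(1-\theta)KY$ inside. Since $\theta>0$, we get $Y\le0$.
\end{proof}

\begin{lemma}[Smooth test functions]\label{smooth}
Let $\phi\in C^{1,1}(\ov\Omega)$ vanish on $\pO$.
\begin{itemize}
\item[(i)] If also $\nabla\phi=0$ on $\pO$, then $\Lambda^{-2}\|(1-P)\phi\|_{L^s}\le C\|D^2\phi\|_{L^s}$ and $\|L\phi\|_{L^s}\le C\|\phi\|_{W^{2,s}}$ for $s=1,\infty$. The same holds in $\R^3$ and on the half-line.
\item[(ii)] If $\Lambda\le1$ and $\phi$ is supported in the ball $B(y,R)$, then
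\[
\int r_y|L\phi|\le C(R+\Lambda)\min\big\{\|D^2\phi\|_{L^1}+\|\nabla\phi\|_{L^1(\pO)},\ \Lambda^{-2}\|\phi\|_{L^1}\big\}.
\]
\item[(iii)] For $v\in H^1_0(\Omega)$, $\langle Lv,v\rangle\le C\|v\|_{H^1}^2$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $f=I[\phi,0]-\phi+\ell\beta\cdot\nabla\phi$ satisfies $\cT f=\ell(\beta\cdot\nabla)^2\phi$, with inflow $\ell\beta\cdot\nabla\phi$. Moreover $\Lambda^{-2}(1-P)\phi=-(a/\ell)\bar f$. The first bound in (i) follows from comparison and from \eqref{recip} with $u=1$. For $\Lambda\ge1$ we have $L=1-P$, and the second bound is trivial.

The first bound in (ii) follows from \eqref{recip} with $u=r_y$ and \eqref{exp}. For the second, use $\int r_y|L\phi|\le\Lambda^{-2}\int(r_y+Pr_y)|\phi|$.

In (iii) we may assume $\Lambda\le1$. The function $f=I[v,0]-v$ has zero inflow, and $\cT f=-\beta\cdot\nabla v$. Multiplying by $f$ gives $\|f-\bar f\|_{L^2}\le C\ell\|\nabla v\|_{L^2}$. Since $Lv=\sigma\nabla\cdot\ov{\beta(f-\bar f)}$, the claim follows.
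\end{proof}

\begin{lemma}[Barrier]\label{barrier}
We have $Ph\le h+C\ell$. There are $C_1,t_0>0$ with the following property. For a medium $\m$ and $0<t\le t_0$, define
\[
Q(z)=C_1\int\big(1+\Lambda^{-1}e^{-z/(4\Lambda)}\big)\dd\m,\qquad F_t(z)=\int_0^z\Big(1-\frac{z'}t\Big)_+e^{-\int_0^{z'}Q}\dd z'.
\]
Then $0\le F_t(h)\le\min\{t,d\}$, and
\begin{equation}\label{bar}
-\Delta F_t(h)-\int\big(L_pF_t(h)\big)_-\dd\m\ge\frac ct\mathbf 1_{\{h<t\}} .
\end{equation}
\end{lemma}
\begin{proof}
Let $f^+=h-\ell\beta\cdot\nabla h+\ell^2\big((\beta\cdot\nabla)^2h+c_0/3\big)$. Then $\bar f^+=h$. If $\ell$ is below a constant $\ell_0\le1$, then
\begin{equation}\label{super}
\cT f^+=ah+\tfrac{c_0}3\ell+\ell^2(\beta\cdot\nabla)^3h\ge ah+\tfrac{c_0}6\ell,\qquad f^+|_{\pO}\ge-C\ell .
\end{equation}
Hence $Ph\le h+C\ell q$ for $\ell\le\ell_0$. For $\ell\ge\ell_0$ we simply have $Ph\le C\le C\ell$. Using \eqref{exp} and $\ell\le\Lambda$ when $\Lambda\le\ell_0$, and $|Lh|\le C$ otherwise, we obtain
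\begin{equation}\label{Lh}
Lh\ge-C\big(1+\Lambda^{-1}e^{-h/(4\Lambda)}\big).
\end{equation}
The function $F_t$ is concave and nondecreasing, with $F_t(0)=0$. So it lies below each of its tangent lines, and these have nonnegative intercept. Since $P1\le1$, this gives $LF_t(h)\ge F_t'(h)Lh$. On $\{h<t\}$ we have $|\nabla h|\ge c$, and therefore
\[
-\Delta F_t(h)\ge c\Big(Q(h)F_t'(h)+\frac1te^{-\int_0^hQ}\Big).
\]
For $C_1$ large, the first term absorbs the integral in \eqref{bar}. Finally, $\int_0^1Q\le5C_1m_*$.
\end{proof}

\begin{lemma}[Distance to equilibrium]\label{cacc}
Let $u\in H^1_{\rm loc}$, and assume that $f=I[u,g]-u$ satisfies $|f|\le C$. For every compactly supported Lipschitz function $\chi$, in $\Omega$ or on the half-line,
\[
\int\chi^2\Big(\ell^{-2}\,\ov{(f-\bar f)^2}+\Lambda^{-2}\bar f^2\Big)\le C\int\big(\chi^2|\nabla u|^2+|\nabla\chi|^2\big).
\]
\end{lemma}
\begin{proof}
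Multiply $\cT f=-\beta\cdot\nabla u$ by $\chi^2f$. Since $\bar\beta=0$,
\[
\int\chi^2\Big(\sigma\,\ov{(f-\bar f)^2}+a\bar f^2\Big)=\int\ov{\big(\chi(f+\bar f)\,\beta\cdot\nabla\chi-\chi^2\beta\cdot\nabla u\big)(f-\bar f)} .
\]
Apply Young's inequality and divide by $\ell$.
\end{proof}

\section{Nonlinear Milne problem}\label{s3}
\subsection{Existence and energy estimates}
We write $I_p=I_p[b_\nu(T),g_\nu]$ and $\cS_p=\theta b_\nu(\Theta)+(1-\theta)\bar\cI_p$.

\begin{lemma}\label{energy}
Problem \eqref{main} has a solution $T\in H^1(\Omega)\cap C(\ov\Omega)$, and \eqref{milne} has a solution with $\Theta\in W^{2,\infty}(\R_+)$. All such solutions satisfy, for $\tau>0$ and $p\in X^\circ$,
\begin{gather}
\int_{\{d>\tau\}}|\nabla T|^2\le\frac C\tau,\qquad\int_\tau^{2\tau}|\Theta'|^2\le\frac C\tau,\label{en}\\
\int_{\{\tau<d<2\tau\}}\ov{|I_p-b_\nu(T)|}+\int_\tau^{2\tau}\ov{|\cI_p-b_\nu(\Theta)|}\le C\Lambda,\qquad\int_\tau^{2\tau}\ov{|\cI_p-\cS_p|}\le C\ell.\label{eq}
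\end{gather}
\end{lemma}
\begin{proof}
Let $N=1+\int\lambda\dd\m$. Consider the map $T\mapsto T'$ defined by
\[
(N-\Delta)T'=NT-\int A_p[b_\nu(T),g_\nu]\dd\m,\qquad T'|_{\pO}=T_b .
\]
It preserves order because $0\le b_\nu'\le1$. The constants $T_-$ and $T_+$ are a subsolution and a supersolution. So the iterates starting from $T_-$ increase to a solution. The half-line is treated in the same way.

Let $H_\nu(u)=\int_{T_-}^u(v-T_-)b_\nu'(v)\dd v$. Then $(u-T_-)(b_\nu(u)-b_\nu(u'))\ge H_\nu(u)-H_\nu(u')$ for all $u,u'$. Since $g_\nu\le b_\nu(T_+)$, we have
\begin{align*}
A_p[b_\nu(T),g_\nu](x)\ge{}&\lambda\int P(x,x')\big(b_\nu(T(x))-b_\nu(T(x'))\big)\dd x'\\
&+\lambda q(x)\big(b_\nu(T(x))-b_\nu(T_+)\big).
\end{align*}
Hence $(T-T_-)A_p\ge L_p\big(H_\nu(T)-H_\nu(T_+)\big)$. We test \eqref{main} with $(T-T_-)\phi$, where $0\le\phi\in C_c^2(\Omega)$. Lemma~\ref{smooth}(i) gives $\int\phi|\nabla T|^2\le C\|\phi\|_{W^{2,1}}$. On the half-line the bound is $C\|\phi''\|_{L^1}$. Cutoffs at scale $\tau$ now give \eqref{en}.

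Finally, \eqref{eq} follows from \eqref{en}, Lemma~\ref{cacc} and the Cauchy--Schwarz inequality. For the last bound, note that $\cI-\cS=(f-\bar f)+\theta\bar f$ with $f=\cI-b_\nu(\Theta)$, and that $\theta\Lambda\le\ell$.
\end{proof}

We shall use Kato's inequality in the following form. Let $\m$ be a medium, and suppose that $T_1-T_2\in H^1$ and
\[
-\Delta(T_1-T_2)+\int L_p\big(b_\nu(T_1)-b_\nu(T_2)\big)\dd\m=f
\]
on the support of a Lipschitz function $\phi\ge0$ that vanishes on the boundary. Put $w=|T_1-T_2|$ and $w_p=|b_\nu(T_1)-b_\nu(T_2)|\le w$. Testing with approximations of $\phi\sgn(T_1-T_2)$, and using that $b_\nu$ is nondecreasing and $P$ is positive and symmetric, we obtain
\begin{equation}\label{kato}
\int\nabla w\cdot\nabla\phi+\int\langle w_p,L_p\phi\rangle\dd\m\le\int|f|\phi .
\end{equation}

\subsection{Proof of Theorem~\ref{thmM}}\leavevmode

\emph{Step 1. The end state.} The first two moments of the transport equation give $\partial_\eta^2\,\ov{\mu^2\cI_p}=-\Lambda^{-2}(b_\nu(\Theta)-\bar\cI_p)$. Hence $\Theta+\int\ov{\mu^2\cI_p}\dd\mr$ is affine. Being bounded, it is constant. The constant lies between $\Phi_\mr(T_-)$ and $\Phi_\mr(T_+)$, so we can define $\Theta_\infty$ by \eqref{Kint}. Since $\Phi_\mr'\ge1$,
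\[
|\Theta-\Theta_\infty|\le|\Phi_\mr(\Theta)-\Phi_\mr(\Theta_\infty)|\le\int\ov{|\cI_p-b_\nu(\Theta)|}\dd\mr .
\]
Together with \eqref{eq}, this proves \eqref{decay}. The right side of \eqref{decay} tends to zero as $\tau\to\infty$. By \eqref{en}, the functions $\Theta(\tau\,\cdot)$ are equicontinuous on $[1,2]$. Hence $\Theta\to\Theta_\infty$.

\emph{Step 2. Stability.} Take solutions at $y$ and $y'$. After a rotation in $\beta$ that matches the normals, their data differ by at most $\delta=C|y-y'|$. By \eqref{exp}, inequality \eqref{kato} holds on the half-line with $\mr$ in place of $\m$ and
\[
|f|\le C\delta\int\Lambda^{-2}e^{-\eta/(4\Lambda)}\dd\mr,\qquad\text{so that}\qquad\int_0^\infty\eta|f|\dd\eta\le C\delta .
\]
Let $Q(\eta)=C_1\int\Lambda^{-1}e^{-\eta/(4\Lambda)}\dd\mr$, and note that $\int_0^\infty Q\le C$. For $t>0$ put
\[
\phi(\eta)=\int_0^{\min\{\eta,t\}}e^{-\int_0^zQ}\dd z .
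\]
Then $-\phi''\ge Q\phi'+c\,\delta_t$, where $\delta_t$ is the Dirac mass at $t$. We bound $\phi$ by a tangent line and use the exact solution $\eta-\ell\mu$ of $\cT f=a\eta$. This gives $P\phi\le\phi+\ell q\phi'$. For $C_1$ large we obtain $\int(L_p\phi)_-\dd\mr\le Q\phi'$.

We cut $\phi$ off at $\eta\approx N$. By Lemma~\ref{smooth}(i), this changes the left side of \eqref{kato} by $O(t/N)$. Letting $N\to\infty$ yields $c\,w(t)\le w(0)+C\delta\le C\delta$. This is \eqref{lip} for $\Theta$, and the bound for $\bar\cI_p$ follows by comparison. Taking $y=y'$ gives uniqueness. \qed

\section{Remainder estimate}\label{s4}
In this section $\m$ and $\mr$ are as in Theorem~\ref{thmD}. We set
\[
\tilde T(x)=\Theta_{\hat x}(d(x)),\qquad\tilde S(x)=\cS_{p,\hat x}(d(x)).
\]
In the first two lemmas $p$ is fixed with $\Lambda\le1$, and we omit it from the notation.

\subsection{The effect of curvature}
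\begin{lemma}\label{geom}
{\rm(i)} For $y\in\pO$, the residual $E_y=K(\cS_y\circ d)+G[g]-\bar\cI_y\circ d$ satisfies
\[
|E_y|\le CG[r_y]+\varrho_y\circ d\quad\text{in }\Omega_{4\rho_0},
\]
where $0\le\varrho_y\le C\ell$ and $\int_\tau^{2\tau}\varrho_y\le C\ell^2$ for all $\tau>0$.

{\rm(ii)} Let $\ell\beta\cdot\nabla\hat I+\hat I=\tilde S$ and $\hat I|_{\gamma_-}=g$. For $0\le d(x)\le4\rho_0$, $\mu=\beta\cdot n(\hat x)$ and $j\in\{0,2\}$,
\[
\big|\ov{\mu^j\hat I}(x)-\ov{\mu^j\cI_{\hat x}}(d(x))\big|\le C\ell .
\]
\end{lemma}
\begin{proof}
Put $\eta=d(x)$, $n=n(\hat x)$ and $\mu=\beta\cdot n$. Choose a rotation $O$ with $On=n(y)$ and $|O-\mathrm{Id}|\le C|\hat x-y|$. The flat version of \eqref{peierls} reads
\begin{equation}\label{flat}
\bar\cI_y(\eta)=\E[\cS_y(\eta-\rho\mu);\ \rho\mu<\eta]+\E[g(y,O\beta);\ \rho\mu\ge\eta].
\end{equation}
We compare this with $K(\cS_y\circ d)+G[g]$ for each fixed $\rho$. If $\rho>4\rho_0$, the difference is at most $C\le C\rho$. Assume from now on that $\rho\le4\rho_0$.

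\emph{Step 1. The depth after one flight.} Define $\mu'$ by $d(x-\rho\beta)=\eta-\rho\mu'$. Then $|\mu'-\mu|\le C\rho$. Write $\beta=\mu n+\sqrt{1-\mu^2}\,e$ with $e\perp n$. Since $\nabla d=n$ on the normal line through $x$, we have $|\nabla d(x-\rho\beta)-n|\le C\rho\sqrt{1-\mu^2}$. Therefore
\[
\frac{\partial\mu'}{\partial\mu}=\nabla d(x-\rho\beta)\cdot\Big(n-\frac{\mu\,e}{\sqrt{1-\mu^2}}\Big)=1+O(\rho).
\]
Moreover $\mu'=\pm1$ when $\mu=\pm1$. So $\mu'$ is distributed on $[-1,1]$ with density $\frac12(1+O(\rho))$, while $\mu$ has density $\frac12$.

\emph{Step 2. The exit events.} We have $d(x-s\beta)=\eta-s\mu+O(s^2)$ for $s\le\rho$. Hence each of the sets $\{\tau_-\le\rho\}$, $\{\rho\mu'\ge\eta\}$ and $\{\rho\mu\ge\eta\}$ contains $\{\mu\ge\eta/\rho+C\rho\}$ and is contained in $\{\mu\ge\eta/\rho-C\rho\}$. They differ by sets of measure $O(\rho)$, and they are empty if $\rho<\eta$. On the first set, the exit point $x_e$ satisfies $|x_e-\hat x|\le2\rho$. Thus
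\[
|g(x_e,\beta)-g(y,O\beta)|\le C(r_y(x_e)+\rho).
\]

\emph{Step 3. Conclusion.} For $\rho\ge\eta/2$, Steps 1 and 2 bound the difference by $C\rho$ plus the contribution to $CG[r_y]$. For $\rho<\eta/2$ there is no exit, and we may subtract the constant $\cS_y(\eta)$ before applying Step 1. This proves the pointwise bound in (i) with
\[
\varrho_y(\eta)=C\,\E\big[\rho;\ \rho\ge\tfrac\eta2\big]+C\,\E\Big[\int_{-\rho}^\rho|\cS_y(\eta+z)-\cS_y(\eta)|\dd z;\ \rho<\tfrac\eta2\Big].
\]
Clearly $\varrho_y\le C\ell$, and the first term has integral $O(\ell^2)$ over $\R_+$. For the second, put $\omega=\ov{|\cI_y-\cS_y|}$. Integrating $\mu\partial_\eta\cI_y=\sigma(\cS_y-\cI_y)$ in $\eta$ and averaging over $\mu\in[\frac12,1]$, we get
\[
|\cS_y(\eta+z)-\cS_y(\eta)|\le C\Big(\omega(\eta+z)+\omega(\eta)+\sigma\Big|\int_\eta^{\eta+z}\omega\Big|\Big).
\]
By \eqref{eq}, the integral of the second term over $(\tau,2\tau)$ is at most $C\ell\,\E[\rho(1+\sigma\rho)]\le C\ell^2$.

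For (ii), take $y=\hat x$ and $O=\mathrm{Id}$. By \eqref{lip}, replacing $\tilde S(x-\rho\beta)$ by $\cS_y(d(x-\rho\beta))$ costs $C\rho$. Replacing the weight $\mu^j$ by $(\mu')^j$ also costs $C\rho$. Steps 1 and 2 then bound the difference by $C\rho$ for every $\rho$.
\end{proof}

Let $Z_y=J[b_\nu(\Theta_y\circ d),g]-\bar\cI_y\circ d$. By \eqref{peierls}, $Z_y=(1-\theta)KZ_y+E_y$. Lemmas~\ref{loc} and~\ref{geom} and \eqref{res} give
\begin{equation}\label{Z}
|Z_y|\le Z_y^0+C(r_y+\Lambda)e^{-cd/\Lambda}\quad\text{in }\Omega_{2\rho_0},\qquad Z_y^0=\cG\big(\mathbf 1_{\Omega_{4\rho_0}}\,\varrho_y\circ d\big).
\end{equation}
Also $|Z_y-Z_{y'}|\le C|y-y'|$, by \eqref{lip}.

\begin{lemma}\label{Z0}
For $N\ge\Lambda$ and $0<t\le1/2$,
\[
\Lambda^{-2}\int_{\Omega\cap B(y,N)}\min\{t,d\}\,Z_y^0\le CN^2\,t\log\frac1t .
\]
\end{lemma}
\begin{proof}
Let $\varphi=\min\{t,d\}\mathbf 1_{B(y,N)}$ and $\psi=\theta\cG\varphi=\theta\varphi+(1-\theta)P\varphi$. By symmetry, the left side equals $\ell^{-2}\int_{\Omega_{4\rho_0}}\psi\,\varrho_y\circ d$. Lemma~\ref{barrier} gives $\psi\le C\min\{t,d+\ell\}$, and Lemma~\ref{loc}(i) gives $\psi\le Cte^{-r_y/(4N)}$. We bound $\psi$ by the geometric mean of the two and integrate over the level sets of $d$. The left side is then at most
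\[
CN^2\ell^{-2}\int_0^{4\rho_0}\big(t\min\{t,\eta+\ell\}\big)^{1/2}\varrho_y(\eta)\dd\eta .
\]
The interval $(0,\ell)$ contributes at most $CN^2t$. A dyadic interval $(\tau,2\tau)$ with $\tau\ge\ell$ contributes at most $CN^2(t\min\{t,\tau\})^{1/2}$. Summing over $\tau$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}
We may assume that $t$ is small. Let $\m'=\m|_{\{\Lambda\le\Lambda_0\}}$, and let $F_t$ be the barrier for $\m'$.

\emph{Step 1. Whitney cells.} Fix a smooth cutoff $\chi_0$, equal to $1$ on $\Omega_{\rho_0}$ and vanishing outside $\Omega_{2\rho_0}$. Combine a dyadic partition of unity in $t+d$ with tangential partitions of the corresponding mesh. This gives $\chi_0=\sum_{j\ge1}\chi_j$ with $\chi_j\ge0$, points $y_j\in\pO$ and radii $R_j\ge t$, such that
\begin{gather*}
\operatorname{supp}\chi_j\subset B(y_j,CR_j)\cap\{R_j\le C(t+d)\},\\
|D^i\chi_j|\le CR_j^{-i}\quad(i\le2),\qquad\sum_jR_j^2\le C\log\frac1t .
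\end{gather*}
Put $\phi_j=F_t(h)\chi_j$. The function $F_t(h)$ is constant on $\{h\ge t\}$, and $\int_0^t|F_t''|=1$. Therefore
\begin{equation}\label{phij}
\phi_j\le\frac{Ctd}{R_j},\qquad\|\phi_j\|_{L^1}\le CtR_j^3,\qquad\|D^2\phi_j\|_{L^1}+\|\nabla\phi_j\|_{L^1(\pO)}\le CtR_j .
\end{equation}

\emph{Step 2. The residuals.} By \eqref{main} and \eqref{milne}, in $\Omega_{2\rho_0}$ we have
\[
-\Delta(T-\Theta_{y_j}\circ d)+\int L_p\big(b_\nu(T)-b_\nu(\Theta_{y_j}\circ d)\big)\dd\m'=f_j,
\]
where
\[
|f_j|\le C\Lambda_0^{-2}+C|\Theta_{y_j}'\circ d|+\int\Lambda^{-2}|Z_{p,y_j}|\dd\m' .
\]
We claim that
\begin{equation}\label{sumres}
\sum_j\int\phi_j|f_j|\le C_{\Lambda_0}t\log^2\frac1t .
\end{equation}
The constant term contributes $C\Lambda_0^{-2}t$. By \eqref{en}, $\int_0^R\eta|\Theta_y'|\le CR$. So \eqref{phij} gives $\int\phi_j|\Theta_{y_j}'\circ d|\le CtR_j^2$.

For the last term, fix $p$. If $R_j\ge\Lambda$, then \eqref{Z}, Lemma~\ref{Z0} and the first bound in \eqref{phij} give
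\[
\Lambda^{-2}\int\phi_j|Z_{y_j}|\le CR_j^2\,t\log\frac1t+CtR_j^2 .
\]
To treat the cells with $R_j<\Lambda$, cover $\pO$ by at most $C\Lambda^{-2}$ balls $B(y',\Lambda)$ centred on $\pO$. Assign each such $y_j$ to a ball that contains it. Then $\operatorname{supp}\phi_j\subset B(y',C\Lambda)$, and on this support
\[
|Z_{y_j}|\le|Z_{y'}|+C\Lambda\le Z_{y'}^0+C\Lambda .
\]
Since $\sum_j\phi_j\le\min\{t,d\}$, Lemma~\ref{Z0} shows that these cells together contribute at most $Ct\log(1/t)$. Summing over $j$ and integrating in $p$ proves \eqref{sumres}.

\emph{Step 3. Summation of the Kato inequalities.} Apply \eqref{kato} to $T$ and $\Theta_{y_j}\circ d$ with the test function $\phi_j$, and integrate by parts. On $\pO\cap\operatorname{supp}\chi_j$ we have $|T_b-T_b(y_j)|\le CR_j$. So the boundary term is at most $CtR_j^2$, by \eqref{phij}.

By \eqref{lip}, $|\Theta_{y_j}\circ d-\tilde T|\le Cr_{y_j}$ on $\Omega$. Replacing $\Theta_{y_j}\circ d$ by $\tilde T$ on the left side of \eqref{kato} therefore costs at most
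\[
C\int r_{y_j}|\Delta\phi_j|+C\int\Big(\int r_{y_j}|L_p\phi_j|\Big)\dd\m'\le CtR_j^2 .
\]
Here we used \eqref{phij} and Lemma~\ref{smooth}(ii), with the first alternative if $\Lambda\le R_j$ and the second otherwise.

Now put $w=|T-\tilde T|$ and $w_p=|b_\nu(T)-b_\nu(\tilde T)|\le w$. Summing over $j$ and using \eqref{sumres}, we obtain
\[
\int w(-\Delta\phi)+\int\langle w_p,L_p\phi\rangle\dd\m'\le C_{\Lambda_0}t\log^2\frac1t,
\]
where $\phi=\sum_j\phi_j=F_t(h)-F_t(t)(1-\chi_0)$. By Lemma~\ref{smooth}(i), the term $F_t(t)(1-\chi_0)$ contributes $O(t)$. By \eqref{bar}, the left side is therefore at least $\frac ct\int_{\{h<t\}}w-Ct$. Since $\{d<t\}\subset\{h<t\}$, the theorem follows. \qed

\section{Diffusive limit}\label{s5}
\subsection{The upper bound}
Let $\m$ and $\mr$ be as in Theorem~\ref{thmA}, and let $\gamma\in(0,1)$.

\emph{Step 1. The outgoing radiation.} We claim that for $\Lambda\le1$,
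\begin{equation}\label{trace}
\int_{\pO}\big|\ov{\mu^2I_p}(y)-\ov{\mu^2\cI_{p,y}}(0)\big|\dd S(y)\le C_\gamma\Lambda^\gamma .
\end{equation}
By Lemma~\ref{geom}(ii) with $j=2$, it suffices to estimate $I_p-\hat I$ on $\pO$. Let $S=\theta b_\nu(T)+(1-\theta)\bar I_p$ and $Y=S-\tilde S$. Then $I_p-\hat I$ solves $\ell\beta\cdot\nabla f+f=Y$ with zero inflow. Integrating along characteristics, we find
\[
\int_{\pO}\ov{|\mu|\,|I_p-\hat I|}\le\sigma\int_\Omega|Y|\,G[1].
\]
Lemma~\ref{geom}(ii) with $j=0$ gives $|Y|\le(1-\theta)K|Y|+\theta|T-\tilde T|+C\ell$ in $\Omega_{4\rho_0}$. We apply Lemma~\ref{loc}(ii), and we use $\cG G[1]=q$, $G[1]\le e^{-d/\ell}$ and $\sigma\theta\le\Lambda^{-1}$. This yields
\[
\sigma\int|Y|\,G[1]\le\Lambda^{-1}\int q\,|T-\tilde T|+C\int q+C\Lambda .
\]
Since $q\le Ce^{-d/(4\Lambda)}$, Theorem~\ref{thmD} bounds the right side by $C_\gamma\Lambda^\gamma$.

\emph{Step 2. Duality.} Let $z=\Phi_\mr(T)-\Phi_\mr(U_\mr)$, and let $\zeta$ solve $-\Delta\zeta=\sgn z$, $\zeta|_{\pO}=0$. Then $\zeta$ is bounded in $W^{2,s}$ for every $s<\infty$, and hence in $C^1(\ov\Omega)$. Test \eqref{main} and \eqref{ross} with $\zeta$, and use \eqref{moment} and \eqref{Kint}. The terms with $T_b$ cancel, and we get
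\begin{align*}
\|z\|_{L^1}={}&\int_{\{\Lambda\le1\}}\Big[\int_{\pO}\big(\ov{\mu^2I_p}-\ov{\mu^2\cI_{p,y}}(0)\big)\partial_n\zeta+\int_\Omega\ov{(I_p-b_\nu(T))(\beta\cdot\nabla)^2\zeta}\Big]\dd\m\\
&+O\big((\m+\mr)(\{\Lambda>1\})\big).
\end{align*}
Summing \eqref{eq} over dyadic $\tau\ge\Lambda$ gives $\int_\Omega\ov{|I_p-b_\nu(T)|}\le C\Lambda\log(2/\Lambda)$. The integrand is bounded, so H\"older's inequality with $s$ large bounds the second term in the bracket by $C_\gamma\Lambda^\gamma$. With \eqref{trace} and $|T-U_\mr|\le|z|$, we obtain
\begin{equation}\label{unw}
\|T-U_\mr\|_{L^1}\le C_\gamma\int\min\{1,\Lambda\}^\gamma\dd(\m+\mr).
\end{equation}

\emph{Step 3. The weight.} The proof of \eqref{unw} used only $b_\nu(T_-)=0$, $0\le b_\nu'\le1$, $0\le g_\nu\le b_\nu(T_+)$ and a common Lipschitz bound for the data. Put $\varpi_\nu=b_\nu'(T_+)=\max b_\nu'$, and discard the frequencies with $\varpi_\nu=0$. The substitution
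\[
(b_\nu,g_\nu,\m,\mr)\mapsto(b_\nu/\varpi_\nu,\ g_\nu/\varpi_\nu,\ \varpi\m,\ \varpi\mr)
\]
preserves these properties and does not change $T$ or $U_\mr$. So \eqref{unw} holds with the extra factor $\varpi_\nu$ in the integral. The family $(b_\nu)$ is bounded in every $C^j$, and interpolation gives $\varpi_\nu\le C_\gamma b_\nu(T_+)^\gamma$. H\"older's inequality now yields \eqref{upper}. \qed

\subsection{The lower bound}
\begin{lemma}\label{low}
For the data \eqref{hot}, the following hold.
\begin{itemize}
\item[(i)] For every medium $\mr$, $\Theta_\infty$ is a constant, and $\Theta_\infty\le T_+-c$.
\item[(ii)] For every constant $u\in[T_-,T_+]$, $\|T-u\|_{L^1}\ge c\,(T_+-u)\Kn(\m)$.
\end{itemize}
\end{lemma}
\begin{proof}
The end state does not depend on $y$, by rotation invariance and uniqueness. By \eqref{Kint}, $\Phi_\mr(\Theta_\infty)\le\Phi_\mr(T_+)-(T_+-T_-)$. Since $\Phi_\mr'\le1+m_*/3$, this proves (i).

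For (ii), write $A_p=L_p(b_\nu(T)-b_\nu(u))-(b_\nu(T_+)-b_\nu(u))\lambda q$, and test \eqref{main} with $h^2$. Both $h^2$ and its gradient vanish on $\pO$. So Lemma~\ref{smooth}(i) gives
\[
\int\big(b_\nu(T_+)-b_\nu(u)\big)\,\lambda\langle q,h^2\rangle\dd\m\le C\|T-u\|_{L^1}.
\]
By convexity, $b_\nu(T_+)-b_\nu(u)\ge c\,(T_+-u)\,b_\nu(T_+)$. It remains to prove that
\begin{equation}\label{qh}
\lambda\langle q,h^2\rangle\ge c\min\{1,\Lambda\}.
\end{equation}
Apply \eqref{moment} to $I[0,1]$ with $\zeta=h$. Since $I[0,1]=1$ on $\gamma_-$, \eqref{exp} gives
\[
\Lambda^{-2}\langle q,h\rangle\ge\frac16\int_{\pO}\partial_nh-C\Lambda\ge c
\]
whenever $\Lambda$ is at most a constant $\Lambda_1\le1$. Also $\langle q,h\rangle^2\le\langle q,h^2\rangle\int q\le C\Lambda\langle q,h^2\rangle$. This proves \eqref{qh} for $\Lambda\le\Lambda_1$.

For fixed $\ell$, the function $q=\cG G[1]$ increases with $\Lambda$. This settles the case $\ell\le\Lambda_1\le\Lambda$. If $\ell\ge\Lambda_1$, then $q\ge G[1]\ge e^{-\operatorname{diam}\Omega/\Lambda_1}$.
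\end{proof}

By (i), $U_\mr$ is a constant that is at most $T_+-c$. Then (ii) gives \eqref{lower}, and Theorem~\ref{thmA} is proved.

\section{Non-diffusive limits}\label{s6}
\subsection{Continuity in the frequency parameters}
We use one known result, due to Guo and Wu \cite[Theorem 1.1]{GW}; see also \cite{BLP}. For smooth $g$, the solution of
\begin{equation}\label{cons}
\ell\beta\cdot\nabla f+f-\bar f=0\ \text{ in }\Omega,\qquad f|_{\gamma_-}=g
\end{equation}
converges in $L^2(\Omega\times\mathbb S^2)$, as $\ell\to0$, to the harmonic function with boundary values $g^H$. By the maximum principle, this extends to uniformly convergent sequences of continuous data.

For $p\in X$ with $\Lambda=0$, we set $A_p[u,g]=-\frac13\Delta u$.

\begin{lemma}\label{cont}
Let $p_i\in X^\circ$ converge to $p\in X$. Let $u_i$ be uniformly bounded with $u_i\to u$ in $L^1$, and let $g_i$ be continuous with $g_i\to g$ uniformly. Then $A_{p_i}[u_i,g_i]\to A_p[u,g]$ in $\mathcal D'(\Omega)$. Moreover, for all $p\in X$ and $\phi\in C_c^\infty(\Omega)$,
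\[
|\langle A_p[u,g],\phi\rangle|\le C\|\phi\|_{C^2}\big(\|u\|_{L^\infty}+\|g\|_{L^\infty}\big).
\]
\end{lemma}
\begin{proof}
For $p\in X^\circ$, the bound follows from \eqref{moment} if $\Lambda\le1$ and is trivial otherwise. It extends to $X$ once the convergence is proved. Put $I_i=I_{p_i}[u_i,g_i]$.

\emph{Case $\ell>0$.} The coefficients $\sigma_i$ and $a_i$ have finite limits. The norm of $K$ on $L^1$ and $L^\infty$ is at most $1-e^{-\sigma_i\operatorname{diam}\Omega}$. We can therefore pass to the limit term by term in the series \eqref{res}.

\emph{Case $\Lambda=0$.} For $v\in C_c^1(\Omega)$, Lemma~\ref{loc}(i) gives $|I_{p_i}[v,0]-v|\le C\Lambda_i\|\nabla v\|_{L^\infty}$. By \eqref{recip}, $\int\ov{|I_{p_i}[u_i-v,0]|}\le\|u_i-v\|_{L^1}$. By \eqref{exp}, $I_{p_i}[0,g_i]\to0$ locally uniformly. Hence $I_i\to u$ in $L^1$, and \eqref{moment} gives the claim.

\emph{Case $\ell=0<\Lambda$.} By \eqref{tr}, $I_i-\bar I_i\to0$ in distributions. So each weak-$*$ limit point of $I_i$ is a function $J(x)$. By \eqref{moment}, it solves the equation in \eqref{P1}. Let $f_i$ solve \eqref{cons} with the data $(\ell_i,g_i)$. The difference $I_i-f_i$ has zero inflow, and it solves $\cT f=O(\ell_i)$ with $a=0$. The supersolution \eqref{super}, with $a=0$, gives $|I_i-f_i|\le C'(d+\ell_i)$ with $C'$ independent of $i$. Thus $J$ differs by at most $C'd$ from the harmonic extension of $g^H$. So $J$ is the solution of \eqref{P1}.
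\end{proof}

For every $p\in X$ with $\Lambda>0$, the operator $P_pu=J_p[u,0]$ has a symmetric nonnegative kernel. By Lemma~\ref{cont}, the following estimates pass to these $p$: the bound $q\le Ce^{-d/(4\Lambda)}$, the bounds on $L$ in Lemma~\ref{smooth}(i) and (iii), and \eqref{Lh}. Consequently \eqref{bar} holds for every measure on $\{\Lambda>0\}$ of mass at most $m_*$. If $v\ge0$ is superharmonic in $\R^3$, then $Kv\le v$, and hence
\begin{equation}\label{sh}
P_pv\le v .
\end{equation}
For bounded $v$, this too passes to the limit.

\subsection{Uniqueness for the limit problem}
The integral $\int\lambda\dd\m$ may now be infinite, so \eqref{kato} needs a new proof. We adapt the truncation argument of Carrillo and Chipot \cite{CC} to the nonlocal terms.

\begin{proposition}\label{uniq}
Let $\m$ be a measure on $X$ of mass at most $m_*$. Then \eqref{limit} has at most one solution. In particular, so does \eqref{main}.
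\end{proposition}
\begin{proof}
Let $U_1,U_2$ be solutions and $\Phi(u)=u+\frac13\int_{\{\Lambda=0\}}b_\nu(u)\dd\m$. Below, $\m$ is restricted to $\{\Lambda>0\}$. Put
\[
z=\Phi(U_1)-\Phi(U_2),\qquad z_p=b_\nu(U_1)-b_\nu(U_2)=c_pz .
\]
By (H1), $0\le c_p\le1$, and $c_p$ can be taken to be a Lipschitz function of $(U_1,U_2)$, uniformly in $p$. We have
\begin{equation}\label{diff}
\int\nabla z\cdot\nabla\zeta+\int\langle L_pz_p,\zeta\rangle\dd\m=0\qquad\text{for }\zeta\in C_c^\infty(\Omega).
\end{equation}
In this proof, constants may depend on $U_1$, $U_2$ and the indicated compact sets, but not on $p$.

\emph{Step 1. A local energy bound.} Write $[u]=u(x)-u(x')$ and $\mathrm dN_p=\lambda P_p(x,x')\dd x\dd x'$. Then
\[
\langle L_pu,v\rangle=\frac12\iint[u][v]\dd N_p+\int\lambda q\,uv .
\]
Let $D\subset\Omega$ be compact, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $D$. For $x\in D$ we have $[u]=[\chi u]-u(x')[\chi]$. Lemma~\ref{smooth}(iii) therefore gives
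\begin{equation}\label{locen}
\iint_{x\in D\text{ or }x'\in D}[u]^2\dd N_p\le C_D\big(\|\chi u\|_{H^1}^2+\|u\|_{L^\infty}^2\big).
\end{equation}
Also $\lambda q\le C_D$ on $D$. Hence \eqref{diff} extends to all bounded $\zeta\in H^1$ with compact support.

\emph{Step 2. Kato's inequality.} Let $0\le\phi\in C_c^{1,1}(\Omega)$ and $\Sigma_\delta=\max\{-1,\min\{1,z/\delta\}\}$. We claim that
\begin{equation}\label{trunc}
[z_p][\Sigma_\delta]\ge-|[c_p]|\,|[z]| .
\end{equation}
By symmetry we may assume $|z(x')|\le|z(x)|$. We have $[z_p]=c_p(x)[z]+z(x')[c_p]$ and $[z][\Sigma_\delta]\ge0$. So it suffices to check that $|z(x')[\Sigma_\delta]|\le|[z]|$. If $|z(x')|\le\delta$, this follows from $|[\Sigma_\delta]|\le|[z]|/\delta$. If $|z(x')|>\delta$, then either $[\Sigma_\delta]=0$, or $z(x)$ and $z(x')$ have opposite signs and $|[z]|\ge2|z(x')|$. This proves \eqref{trunc}.

Since $[\phi\Sigma_\delta]=\phi(x)[\Sigma_\delta]+\Sigma_\delta(x')[\phi]$, estimates \eqref{trunc} and \eqref{locen} give
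\[
\langle L_pz_p,\phi\Sigma_\delta\rangle\ge-C_\phi\qquad\text{uniformly in $p$ and }\delta .
\]
For fixed $p$, the operator $L_p$ is bounded. So, as $\delta\to0$, the left side tends to $\langle L_pz_p,\phi\sgn z\rangle\ge\langle|z_p|,L_p\phi\rangle$. We take $\zeta=\phi\Sigma_\delta$ in \eqref{diff} and apply Fatou's lemma in $p$. This yields
\begin{equation}\label{kato2}
\int|z|(-\Delta\phi)+\int\langle|z_p|,L_p\phi\rangle\dd\m\le0 .
\end{equation}

\emph{Step 3. Conclusion.} Fix $t\le t_0$. Take $\phi=\phi_\tau=F_t(h)\xi(h/\tau)$, where $\xi\ge0$ is smooth, $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. The terms of $\Delta\phi_\tau$ that contain derivatives of $\xi$ are $O(\tau^{-1})\mathbf 1_{\{h<2\tau\}}$. By the boundary condition in \eqref{limit}, their contribution vanishes as $\tau\to0$. Moreover $\|L_p\phi_\tau\|_{L^1}\le C\|\phi_\tau\|_{W^{2,1}}\le C$. By dominated convergence, \eqref{kato2} holds for $\phi=F_t(h)$. Since $|z_p|\le|z|$, \eqref{bar} gives $z=0$ on $\{h<t\}$.

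Finally, take $\phi=\chi v$, where $v=(1+|x|^2)^{-1/2}$ and $\chi\in C_c^\infty(\Omega;[0,1])$ equals $1$ near $\{h\ge t\}$. On that set $-\Delta\phi>0$, and $L_p\phi\ge0$ by \eqref{sh}. Hence $z=0$ in $\Omega$.
\end{proof}

\subsection{Interior equicontinuity}
\begin{lemma}\label{holder}
For every $\delta>0$, the solutions of \eqref{main} are bounded in $C^{1/5}(\{d\ge\delta\})$, uniformly over all media.
\end{lemma}
\begin{proof}
Let $L_p^0$ be the operator $L_p$ for the domain $\R^3$, and let $u_p=b_\nu(T)\mathbf 1_\Omega$. The intensities generated by $u_p$ in $\R^3$ and in $\Omega$ solve the same equation in $\Omega$. By \eqref{exp}, they differ by at most $Ce^{-d/(4\Lambda)}$. Hence
\[
\Big|-\Delta T+\int L_p^0u_p\dd\m\Big|\le C_\delta\quad\text{on }\{d>\delta/4\}.
\]
For small $e\in\R^3$, put $w=|T(\cdot+e)-T|$ and $w_p=|u_p(\cdot+e)-u_p|$. The operator $L_p^0$ commutes with translations. So Kato's inequality gives $-\Delta w+\int L_p^0w_p\dd\m\le C_\delta$ on $\{d>\delta/2\}$. By \eqref{en}, the $L^1$ norms of $w$ on this set and of $w_p$ on $\R^3$ are at most $C|e|^{1/2}$.

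Let $d(x)\ge\delta$ and $R<\delta/2$. Let $\Gamma$ be the Newtonian potential with pole $x$, mollified at a scale that we then send to zero. Let $\chi$ be a cutoff for $B(x,R)$, equal to $1$ on $B(x,R/2)$. By \eqref{sh} and Lemma~\ref{smooth}(i),
\[
L_p^0(\chi\Gamma)\ge-L_p^0\big((1-\chi)\Gamma\big)\ge-CR^{-3}.
\]
Testing with $\chi\Gamma$ gives $w(x)\le CR^{-3}|e|^{1/2}+C_\delta R^2$. Choose $R=|e|^{1/10}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
The space $X$ is compact, and the end states are uniformly Lipschitz by \eqref{lip}. So a subsequence with the properties (a) and (b) exists. Fix one. By \eqref{en} and Lemma~\ref{holder}, a further subsequence of $T_i$ converges, in $L^1$ and locally uniformly, to some $U\in H^1_{\rm loc}$.

\emph{Step 1. The equation.} For $\phi\in C_c^\infty(\Omega)$, put
\[
f_i(p)=\langle A_p[b_\nu(T_i),g_\nu],\phi\rangle,\qquad f(p)=\langle A_p[b_\nu(U),g_\nu],\phi\rangle .
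\]
By Lemma~\ref{cont}, if $p_i\in X^\circ$ and $p_i\to p$, then both $f_i(p_i)$ and $f(p_i)$ tend to $f(p)$. Since $X^\circ$ is dense and $X$ is compact, $f$ is continuous on $X$ and $\sup_{X^\circ}|f_i-f|\to0$. Hence $\int f_i\dd\m_i\to\int f\dd\m$. This gives the equation in \eqref{limit}.

\emph{Step 2. The boundary values.} Apply Theorem~\ref{thmD} and \eqref{decay} with $\mr=\m_i|_{\{\Lambda\le1/j\}}$, and let $i\to\infty$. The function $\mathbf 1_{\{\Lambda\le1/j\}}\min\{1,\Lambda/t\}$ is upper semicontinuous on $X$ and vanishes on $\{\Lambda=0\}$. Therefore, for small $t$,
\[
\frac1t\int_{\{t<d<2t\}}|U(x)-T_*^j(\hat x)|\dd x\le C_j\,t\log^2\frac1t+C\delta_j,\qquad\delta_j=\m(\{0<\Lambda\le1/j\}).
\]
Here $C$ is independent of $j$, and $\delta_j\to0$. Letting $t\to0$, we get
\[
\|T_*^j-T_*^{j'}\|_{L^1(\pO)}\le C(\delta_j+\delta_{j'}).
\]
The functions $T_*^j$ are uniformly Lipschitz, so they converge uniformly to a Lipschitz function $T_*$. It follows that $\frac1t\int_{\{t<d<2t\}}|U(x)-T_*(\hat x)|\dd x\to0$. Summing over dyadic strips gives the boundary condition in \eqref{limit}.

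By Proposition~\ref{uniq}, $U$ does not depend on the further subsequence. So the whole subsequence converges. By \eqref{Kint}, $|\Theta_\infty-T_b|\le C\mr(X^\circ)$. Hence $|T_*^j-T_b|\le C\m(\{\Lambda\le1/j\})$, and $T_*=T_b$ if $\m(\{\Lambda=0\})=0$.

Finally, every measure on $X$ of mass at most $m_*$ is a weak limit of finite sums of atoms in $X^\circ$ with the same mass, and these are media. For Planck's law, such sums are in turn limits of measures of the form \eqref{medium}: give each atom a band of frequencies of width proportional to $k$, and let $k\to0$. \qed

\subsection{Proof of Theorem~\ref{thmC}}
The two forms of (i) are equivalent because the masses are bounded. Theorem~\ref{thmA} shows that (i) implies (ii). For the data \eqref{hot}, each $U_{\mr_i}$ is constant by Lemma~\ref{low}(i). So (ii) implies that every limit point is constant, which gives (iii).

Assume (iii), and take any subsequence as in Theorem~\ref{thmB} for the data \eqref{hot}. By Lemma~\ref{low}(i), $T_*$ is a constant with $T_*\le T_+-c$. The function $v=|\Psi(U)-\Psi(T_*)|$ is bounded and subharmonic, and $\frac1\tau\int_{\{d<\tau\}}v\to0$ as $\tau\to0$. Test $-\Delta v\le0$ with $h\,\xi(h/\tau)$, where $\xi$ is as in the proof of Proposition~\ref{uniq}. Letting $\tau\to0$ gives $c_0\int v\le0$. Thus $U\equiv T_*$, and Lemma~\ref{low}(ii) yields
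\[
\Kn(\m_i)\le C\|T_i-T_*\|_{L^1}\to0
\]
along the subsequence. Every subsequence contains one of this kind, so (i) holds. \qed

\begin{thebibliography}{99}
\bibitem{AS} P. Aceves-S\'anchez and C. Schmeiser, Fractional diffusion limit of a linear kinetic equation in a bounded domain, \emph{Kinet. Relat. Models} 10 (2017).
\bibitem{BGP} C. Bardos, F. Golse and B. Perthame, The Rosseland approximation for the radiative transfer equations, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BGPS} C. Bardos, F. Golse, B. Perthame and R. Sentis, The nonaccretive radiative transfer equations: existence of solutions and Rosseland approximation, \emph{J. Funct. Anal.} 77 (1988).
\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, Boundary layers and homogenization of transport processes, \emph{Publ. Res. Inst. Math. Sci.} 15 (1979).
\bibitem{CC} J. Carrillo and M. Chipot, On some nonlinear elliptic equations involving derivatives of the nonlinearity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 100 (1985).
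\bibitem{Cha} S. Chandrasekhar, \emph{Radiative Transfer}, Dover, 1960.
\bibitem{CS} J.-F. Clou\"et and R. Sentis, Milne problem for non-grey radiative transfer, \emph{Kinet. Relat. Models} 2 (2009).
\bibitem{DV1} E. Dematt\`e and J. J. L. Vel\'azquez, On the diffusion approximation of the stationary radiative transfer equation with absorption and emission, arXiv:2309.11437.
\bibitem{DV2} E. Dematt\`e and J. J. L. Vel\'azquez, Equilibrium and non-equilibrium diffusion approximation for the radiative transfer equation, arXiv:2407.11797.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, Wiley, 1971.
\bibitem{GHM1} M. Ghattassi, X. Huo and N. Masmoudi, Stability of the nonlinear Milne problem for radiative heat transfer system, arXiv:2207.10769.
\bibitem{GHM2} M. Ghattassi, X. Huo and N. Masmoudi, Diffusive limits of the steady state radiative heat transfer system: boundary layers, arXiv:2210.16681.
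\bibitem{GHM3} M. Ghattassi, X. Huo and N. Masmoudi, Diffusive limits of the steady state radiative heat transfer system: curvature effects, arXiv:2305.17661.
\bibitem{Golse} F. Golse, The Milne problem for the radiative transfer equations (with frequency dependence), \emph{Trans. Amer. Math. Soc.} 303 (1987).
\bibitem{GW} Y. Guo and L. Wu, $L^2$ diffusive expansion for neutron transport equation, arXiv:2301.11996.
\bibitem{Hol} T. Holstein, Imprisonment of resonance radiation in gases, \emph{Phys. Rev.} 72 (1947).
\bibitem{JJO} S. Jiang, Q. Ju and J. Ouyang, Diffusive and vanishing-scattering limits for a radiative heat transfer system with boundary layers, arXiv preprint, November 2026.
\bibitem{KS} A. Klar and C. Schmeiser, Numerical passage from radiative heat transfer to nonlinear diffusion models, \emph{Math. Models Methods Appl. Sci.} 11 (2001).
\bibitem{Kru} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Mat. Sb.} 81 (1970).
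\bibitem{LPB} E. W. Larsen, G. C. Pomraning and V. C. Badham, Asymptotic analysis of radiative transfer problems, \emph{J. Quant. Spectrosc. Radiat. Transfer} 29 (1983).
\bibitem{MMM} A. Mellet, S. Mischler and C. Mouhot, Fractional diffusion limit for collisional kinetic equations, \emph{Arch. Ration. Mech. Anal.} 199 (2011).
\bibitem{Mercier} B. Mercier, Application of accretive operators theory to the radiative transfer equations, \emph{SIAM J. Math. Anal.} 18 (1987).
\bibitem{Sentis} R. Sentis, Half space problems for frequency dependent transport equations. Application to the Rosseland approximation of the radiative transfer equations, \emph{Transport Theory Statist. Phys.} 16 (1987).
\bibitem{WG} L. Wu and Y. Guo, Geometric correction for diffusive expansion of steady neutron transport equation, \emph{Comm. Math. Phys.} 336 (2015).
\end{thebibliography}
\end{document}
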